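\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title[Variational solutions of the thin one-phase problem]{Optimal regularity for variational solutions of the thin one-phase problem and the structure of their free boundaries}
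\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 35R11, 35B65}

\begin{document}

\begin{abstract}
In 2010, Caffarelli, Roquejoffre, and Sire [\emph{J. Eur. Math. Soc.} 12] introduced the one-phase free boundary problem for the fractional Laplacian $(-\Delta)^s$ and proved that its minimizers are of class $C^s$. Their proof compares energies. It does not apply to variational solutions, which are only stationary under domain variations.

We determine exactly when the $C^s$ estimate survives without minimality. For $0<s\le1/2$, which includes the classical thin one-phase problem, it holds for every variational solution in every dimension. For $s>1/2$ it fails in every dimension. The proof rewrites the domain variation identity as a singular double integral, whose kernel is positive definite precisely when $s\le1/2$. In this range we deduce that variational solutions are viscosity solutions, and that the positive phase has a Lebesgue density in $[1/2,1]$ at each free boundary point. The points of density $1/2$ form a $C^{1,\gamma}$ hypersurface, open and dense in the free boundary. Those of density strictly between $1/2$ and $1$ form a set of dimension at most $n-2$.
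\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The regularity theory of a free boundary problem starts from an estimate of the solution at its natural scale, since without one there are no blow-up limits. We study this estimate for critical points of the thin one-phase functional. We first recall the problem and what is known about it.

\subsection{The thin one-phase problem}

Let $n\ge1$ and $0<s<1$. Points of $\R^{n+1}$ are written $X=(x,y)$, and $\R^n$ is identified with $\{y=0\}$. We put
\[
 a=1-2s,\qquad k=n-2s,\qquad \dd\omega=|y|^a\dd X,\qquad Lu=\diver(|y|^a\nabla u).
\]
On spheres, $\dd\omega$ stands for $|y|^a\dd\mathcal H^n$. The spaces $L^2$ and $H^1$ on subsets of $\R^{n+1}$ are always taken with this weight. Let $\Omega\subset\R^{n+1}$ be open and symmetric in $y$, and let $\Omega'=\Omega\cap\R^n$. The thin one-phase functional is
\begin{equation}\label{eq:J}
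 J(u)=\int_\Omega|\nabla u|^2\dd\omega+\bigl|\{x\in\Omega':u(x,0)>0\}\bigr|,
\end{equation}
where $u\ge0$ is even in $y$. By the extension theorem of Caffarelli and Silvestre \cite{CS07}, this is the local form of the Alt--Caffarelli functional \cite{AC81} for $(-\Delta)^s$. We write
\[
 \Omega^+=\{x\in\Omega':u(x,0)>0\},\qquad Z=\Omega'\setminus\Omega^+,\qquad F=\Omega'\cap\partial_{\R^n}\Omega^+
\]
for the positive phase, the zero phase, and the free boundary. A critical point with a smooth free boundary solves
\begin{equation}\label{eq:problem}
 \left\{\begin{aligned}
 Lu&=0&&\text{in }\Omega\setminus Z,\\
 u(z+X)&=c_0\,U(x\cdot\nu(z),y)+o(|X|^s)&&\text{at each }z\in F.
 \end{aligned}\right.
\end{equation}
Here $\nu$ is the unit normal pointing into $\Omega^+$, the constant $c_0=c_0(s)$ is computed in Lemma~\ref{lem:examples}, and
\[
 U(t,y)=\Bigl(\frac{\sqrt{t^2+y^2}+t}{2}\Bigr)^s.
\]

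\subsection{Minimizers and variational solutions}

Caffarelli, Roquejoffre, and Sire \cite{CRS10} proved that minimizers of \eqref{eq:J} are $C^s$ and nondegenerate. De Silva and Roquejoffre \cite{DR12}, for $s=1/2$, and De Silva, Savin, and Sire \cite{DSS14}, for all $s$, showed that flat free boundaries of viscosity solutions are $C^{1,\gamma}$. Partial regularity for minimizers is due to De Silva and Savin \cite{DS15} and to Engelstein, Kauranen, Prats, Sakellaris, and Sire \cite{EKPSS21}. Almost minimizers were treated in \cite{DS20}, and stable cones in \cite{FR24}.

For a general critical point, the free boundary condition has to be expressed through domain variations. Call $\phi=(\phi',\phi_{n+1})\in C_c^\infty(\Omega;\R^{n+1})$ \emph{admissible} if $\phi_{n+1}=0$ on $\Omega'$, and set
\[
 \cT(u,\phi)=\int_\Omega\Bigl[|\nabla u|^2\Bigl(\diver\phi+\frac{a\,\phi_{n+1}}y\Bigr)-2\nabla u\cdot D\phi\,\nabla u\Bigr]\dd\omega.
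\]

\begin{definition}[Variational solution]\label{def:var}
Let $u\in H^1_\loc(\Omega)\cap C^0(\Omega)$ be nonnegative and even in $y$, with $Lu=0$ in $\Omega\setminus Z$. Let $\chi:\Omega'\to[0,1]$ be measurable, with $\chi=1$ on $\Omega^+$. We call $(u,\chi)$ a \emph{stationary pair} if
\begin{equation}\label{eq:stat}
 \cT(u,\phi)=\int_{\Omega'}(1-\chi)\diver_x\phi'\dd x\qquad\text{for every admissible }\phi.
\end{equation}
We call $u$ a \emph{variational solution} of \eqref{eq:problem} if $(u,\chi_{\Omega^+})$ is a stationary pair.
\end{definition}

\begin{remark}
For $\chi=\chi_{\Omega^+}$, identity \eqref{eq:stat} says that the derivative of $J(u(X+t\phi(X)))$ vanishes at $t=0$. Pairs are needed because they arise as limits of variational solutions. Both notions are preserved by the rescaling
\[
 u_r(X)=r^{-s}u(z+rX),\qquad \chi_r(x)=\chi(z+rx),\qquad z\in\Omega'.
\]
\end{remark}

Nothing in Definition~\ref{def:var} bounds the family $u_r$, so one has to ask whether variational solutions are $C^s$. The same question arises for the classical one-phase problem, where Kriventsov and Weiss \cite{KW25} developed the theory of variational solutions under a Lipschitz hypothesis. In the plane, De Philippis, Hirsch, and Nahon \cite{DHN26} recently derived that hypothesis from the equation for the Hopf differential. For the thin problem the question has, to our knowledge, remained open. We answer it for all $n$ and $s$.

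\section{Main results and ideas of the proof}

\subsection{Main results}

Balls $B_r(z)\subset\R^{n+1}$ are centered on $\R^n$ unless we say otherwise, $B_r=B_r(0)$, and $B_r'=B_r\cap\R^n$. A constant is \emph{universal} if it depends only on $n$ and $s$.

\begin{maintheorem}[Optimal regularity]\label{thm:growth}
Let $0<s\le1/2$, and let $(u,\chi)$ be a stationary pair in $\Omega$. There is a universal $C$ such that
\begin{equation}\label{eq:growth}
 u(x,0)\le C\dist(x,Z)^s\qquad\text{whenever }B_{2\dist(x,Z)}(x)\subset\Omega,
\end{equation}
and, if $B_1\subset\Omega$,
\begin{equation}\label{eq:holder}
 \|u\|_{C^s(B_{1/2})}\le C\bigl(1+\|u\|_{L^2(B_1)}\bigr).
\end{equation}
In particular, these bounds hold for all variational solutions. For every $s\in(1/2,1)$ and every $n$, there is a variational solution that is not locally $C^s$.
\end{maintheorem}

\begin{remark}
The exponent $s$ cannot be raised, because $c_0U(x_1,y)$ is a variational solution. Continuity of $u$ is used only qualitatively: the constants do not depend on its modulus.
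\end{remark}

Theorem~\ref{thm:growth} provides blow-up limits and leads to the following description of the free boundary.

\begin{maintheorem}[Free boundaries of variational solutions]\label{thm:fb}
Let $0<s\le1/2$, and let $u$ be a variational solution. At every $z\in F$ the density
\[
 \Theta(z)=\lim_{r\to0}\frac{|\Omega^+\cap B_r'(z)|}{|B_r'|}
\]
exists and lies in $[1/2,1]$. Moreover, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The set $\{\Theta=1/2\}$ is relatively open and dense in $F$, and it is a $C^{1,\gamma}$ hypersurface of $\R^n$. The expansion in \eqref{eq:problem} holds at each of its points. It contains every point of $F$ that lies on the boundary of an $n$-dimensional ball contained in $\Omega^+$ or in $Z$. In particular, $u$ is a viscosity solution.
\item The set $\{1/2<\Theta<1\}$ has Hausdorff dimension at most $n-2$. It is empty if $n=1$.
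\item The set $\{\Theta=1\}$ is relatively closed in $F$ and Lebesgue null in $\R^n$. At its points, $u_r\to0$ locally uniformly.
\end{enumerate}
\end{maintheorem}

\begin{remark}
For minimizers, the density estimates of \cite{CRS10} exclude the points in (iii). We do not decide whether they can occur for variational solutions.
\end{remark}

\subsection{Ideas of the proof}

By the usual barrier argument, \eqref{eq:growth} reduces to a universal bound for $u_r$, as $r\to0$, at a point where $\Omega^+$ has an interior tangent ball. At such a point we renormalize $u$ and obtain a homogeneous limit $w$ of degree $\alpha\in[0,s]$, which solves $Lw=0$ outside a half hyperplane $\{x_1\le0,\ y=0\}$.

If $\alpha>0$, reflection in $\{x_1=0\}$ shows that the barycenter of $w^2$ lies in $\{x_1>0\}$. On the other hand, stationarity under translations forces it towards the origin as the amplitude of $u_r$ grows. This bounds the amplitude.

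The main difficulty is $\alpha=0$, when $u$ tends to zero more slowly than any power. The limit $w$ is then constant and carries no information. We work instead with a multiple $\mu$ of the measure $Lu$, for which \eqref{eq:stat} becomes an identity involving
\[
 \iint\frac{(\xi(x)-\xi(x'))\cdot(x-x')}{|x-x'|^{k+2}}\dd\mu(x)\dd\mu(x').
\]
This identity takes the place of the equation for the Hopf differential. Its logarithmic version in the plane is the defining identity of critical measures \cite{MR11}. We test it with a field that meets $Z$ only in a thin cap, modeled on the mean value inequality of Michael and Simon \cite{MS73}. For $s\le1/2$, the resulting monotonicity formula has an additional positive term, quadratic in the mass of the cap. It is therefore a Riccati inequality, and it forces $\mu$ to decay so fast that $u$ cannot reach zero.

\section{Two forms of the domain variation identity}

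We use the standard theory of $L$ from \cite{FKS82,FJK83,CSS08}: the Harnack and boundary Harnack inequalities, local boundedness of subsolutions, the Poincar\'e inequality, and compactness of the embeddings of $H^1(B_1)$ into $L^2(B_1)$ and $L^2(\partial B_1)$. Even solutions in a ball $B_r(z)$ satisfy the usual interior gradient estimate and the mean value property at $z$ with respect to $\omega$.

Let $(u,\chi)$ be a stationary pair. The functions $(u-\varepsilon)_+$ are subsolutions, so $Lu$ is a nonnegative measure supported on $Z$. Testing the equation with $\zeta(u-\varepsilon)_+$ and letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:energy}
 \int\zeta|\nabla u|^2\dd\omega=-\int u\nabla u\cdot\nabla\zeta\dd\omega,\qquad\zeta\in C_c^1(\Omega).
\end{equation}
For a center in $\Omega'$, which we take to be the origin, define
\begin{gather*}
 D(r)=\int_{B_r}|\nabla u|^2\dd\omega,\qquad H(r)=\int_{\partial B_r}u^2\dd\omega,\qquad V(r)=\int_{B_r'}(1-\chi)\dd x,\\
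 h=r^{-n-1}H,\qquad m=r^s\sqrt h,\qquad N=\frac{rD}H,\qquad W=r^{-n}(D-V)-sh.
\end{gather*}
Thus $m(r)$ is a constant multiple of the quadratic mean of $u$ on $\partial B_r$, and $0\le r^{-n}V\le|B_1'|$. Formula \eqref{eq:weiss} below is the Weiss formula \cite{W99}; see \cite{A12,DS15} for the thin case. Formula \eqref{eq:freq} adapts the corrected frequency of V\u arv\u aruc\u a and Weiss \cite{VW11}.

\begin{lemma}\label{lem:mono}
Let $\partial_\rho$ be the radial derivative. For almost every $r$ with $B_r\Subset\Omega$,
\begin{align}
 \bigl(r^{-k}(D-V)\bigr)'&=2r^{-k}\int_{\partial B_r}(\partial_\rho u)^2\dd\omega-2s\,r^{-k-1}V,\label{eq:morrey}\\
 W'&=2r^{-n-2}\int_{\partial B_r}(r\partial_\rho u-su)^2\dd\omega.\label{eq:weiss}
\end{align}
Where $H>0$, we also have
\begin{gather}
 rh'=2W+2r^{-n}V=2(N-s)h,\qquad rm'=Nm,\label{eq:h}\\
 r\Bigl(N-\frac{V}{r^nh}\Bigr)'=\frac2H\int_{\partial B_r}(r\partial_\rho u-Nu)^2\dd\omega+\frac V{r^n}\,\frac{rh'}{h^2}.\label{eq:freq}
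\end{gather}
\end{lemma}

\begin{proof}
Radial cutoffs in \eqref{eq:energy} give $D=\int_{\partial B_r}u\,\partial_\rho u\dd\omega$. Hence $rH'=(k+1)H+2rD$, which is \eqref{eq:h}. The fields $\phi=\psi(|X|)X$ in \eqref{eq:stat} give
\[
 rD'=kD+2r\int_{\partial B_r}(\partial_\rho u)^2\dd\omega+rV'-nV,
\]
which is \eqref{eq:morrey}. We substitute these identities in the derivatives of $W$ and of $r(D-V)/H$ and complete the squares. This gives \eqref{eq:weiss} and \eqref{eq:freq}.
\end{proof}

For the second form, assume $n\ge2$, so that $k>0$. For a measure $\mu$ on $\R^n$, put
\[
 \cP\mu(X)=\int|X-x'|^{-k}\dd\mu(x').
\]
Then $L\cP\mu=-c_*\mu$ for a universal $c_*>0$; see \cite{CS07}. Fix $B_{R_0}\Subset\Omega$, and let $\mu$ be the restriction of $c_*^{-1}Lu$ to $B_{R_0}$. This measure has finite energy because $u\in H^1_\loc$. We obtain
\begin{equation}\label{eq:riesz}
 u=g-\cP\mu\quad\text{in }B_{R_0},\qquad Lg=0\quad\text{in }B_{R_0}.
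\end{equation}
The first equality also holds at every point of $B_{R_0}'$, by monotone convergence as $y\to0$.

\begin{lemma}\label{lem:pair}
For every Lipschitz field $\xi:\R^n\to\R^n$ with compact support in $B_{R_0}'$,
\begin{multline}\label{eq:pair}
 k\iint\frac{(\xi(x)-\xi(x'))\cdot(x-x')}{|x-x'|^{k+2}}\dd\mu(x)\dd\mu(x')\\
 =\frac1{c_*}\int(1-\chi)\diver\xi\dd x-2\int\xi\cdot\nabla_xg\dd\mu.
\end{multline}
\end{lemma}

\begin{proof}
Suppose first that $\xi$ is smooth. Extend it to an admissible field $\phi$ supported in $B_{R_0}$ with $\phi_{n+1}\equiv0$. Let $u^\varepsilon$, $g^\varepsilon$, $\mu^\varepsilon$ be mollifications in $x$. We may test $Lu^\varepsilon=c_*\mu^\varepsilon$ with $\phi'\cdot\nabla_xu^\varepsilon$. Using \eqref{eq:riesz} and symmetrizing in $x,x'$, we get
\begin{align*}
 c_*^{-1}\cT(u^\varepsilon,\phi)&=2\int\xi\cdot\nabla_xu^\varepsilon\dd\mu^\varepsilon\\
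 &=2\int\xi\cdot\nabla_xg^\varepsilon\dd\mu^\varepsilon+k\iint\frac{(\xi(x)-\xi(x'))\cdot(x-x')}{|x-x'|^{k+2}}\dd\mu^\varepsilon\dd\mu^\varepsilon.
\end{align*}
The kernel is continuous off the diagonal and bounded by $C|x-x'|^{-k}$. Since $k<n$, its mollifications obey the same bound, which is $\mu\otimes\mu$ integrable. Dominated convergence and \eqref{eq:stat} give \eqref{eq:pair}. Mollifying $\xi$ gives the Lipschitz case.
\end{proof}

\begin{lemma}\label{lem:fourier}
Let $n\ge2$ and $s\le1/2$. Let $\sigma\ge0$ be a measure on $B_{2R}'$ with $\int\cP\sigma\dd\sigma<\infty$, and write $d=x-x'$. Then, with a universal $c>0$,
\begin{align}
 \iint\frac{d_1^2}{|d|^{k+2}}\dd\sigma\dd\sigma&\ge cR^{-k}\sigma(\R^n)^2,\label{eq:pos}\\
 \iint\frac{(x\cdot d)(x'\cdot d)}{|d|^{k+2}}\dd\sigma\dd\sigma&\le\frac1k\int|x|^2\,\cP\sigma\dd\sigma.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
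The Fourier transform of $|x|^{-k}$ is $c_1|\tau|^{-2s}$ with $c_1>0$. Since $x_ix_j|x|^{-k-2}=-k^{-1}x_i\partial_j|x|^{-k}$, the transform of $x\otimes x\,|x|^{-k-2}$ is
\[
 \frac{c_1}k|\tau|^{-2s}\Bigl(\mathrm{Id}-2s\frac{\tau\otimes\tau}{|\tau|^2}\Bigr).
\]
For $s\le1/2$ this matrix lies between $0$ and $k^{-1}c_1|\tau|^{-2s}\mathrm{Id}$. Plancherel's formula applies after mollification, as in the previous proof. Since $|\hat\sigma(\tau)|\ge\sigma(\R^n)/2$ for $|\tau|\le c/R$, we get \eqref{eq:pos}. The upper bound, applied to the vector measure $x\sigma$, estimates the left side of \eqref{eq:upper} by $k^{-1}\iint x\cdot x'\,|d|^{-k}\dd\sigma\dd\sigma$. Now use $2x\cdot x'\le|x|^2+|x'|^2$.
\end{proof}

\section{Points with an interior tangent ball}\label{sec:touch}

In this section $n\ge2$, $0<s\le1/2$, and $(u,\chi)$ is a stationary pair. We consider a point of $Z$ on the boundary of an $n$-dimensional ball contained in $\Omega^+$. After a rigid motion and a rescaling,
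\begin{equation}\label{eq:touch}
 0\in Z,\qquad \{x\in\R^n:x_1>|x|^2\}\subset\Omega^+.
\end{equation}
Note that $H(r)>0$ for all small $r$, because $u$ is a subsolution that does not vanish identically near $0$.

\begin{proposition}\label{prop:touch}
Under \eqref{eq:touch}, $\limsup_{r\to0}h(r)\le C$ with $C$ universal.
\end{proposition}

We begin with two lemmas on homogeneous limits. Let $P=\{x_1\le0,\ y=0\}$. Let $\mathcal K_\alpha$ be the set of nonnegative functions $w\in H^1_\loc(\R^{n+1})$, even in $y$ and homogeneous of degree $\alpha$, such that
\[
 Lw\ge0\ \text{ in }\R^{n+1},\qquad Lw=0\ \text{ in }\R^{n+1}\setminus P,\qquad\int_{\partial B_1}w^2\dd\omega=1.
\]

\begin{lemma}\label{lem:reflect}
For $0<\alpha\le s$ there is $c=c(n,s,\alpha)>0$ such that $\int_{\partial B_1}x_1w^2\dd\omega\ge c$ for all $w\in\mathcal K_\alpha$.
\end{lemma}

\begin{proof}
By Caccioppoli's inequality, $\mathcal K_\alpha$ is compact in $L^2(\partial B_1)$. So it is enough to show that the integral is positive.

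Let $w^*$ be the reflection of $w$ in $\{x_1=0\}$, and put $v=w-w^*$. Then $Lv\le0$ in $\{x_1>0\}$, and $v=0$ on $\{x_1=0\}$. Testing with $v_-$ on the hemisphere $S=\partial B_1\cap\{x_1>0\}$ gives
\[
 \int_S|\nabla_Sv_-|^2\dd\omega\le\alpha(\alpha+k)\int_Sv_-^2\dd\omega.
\]
The first Dirichlet eigenvalue of $S$ is $1+k$, with eigenfunction $x_1$. As $\alpha<1$, it follows that $v\ge0$ on $S$. Hence
\[
 \int_{\partial B_1}x_1w^2\dd\omega=\int_Sx_1v\,(w+w^*)\dd\omega\ge0.
\]
Equality forces $w=w^*$, so that $Lw=0$ outside $\{x_1=y=0\}$. This set has zero capacity because $a\ge0$. Then $w$ is a nonnegative entire solution, hence a nonzero constant, which contradicts $\alpha>0$.
\end{proof}

\begin{lemma}\label{lem:bary}
Suppose that $w_j=\lambda_j^{-1}u_{r_j}$ converges weakly in $H^1(B_2)$ to a function $w$, homogeneous of degree $\alpha\in[0,s]$. Suppose also that $X\cdot\nabla w_j-\alpha w_j\to0$ in $L^2(B_1\setminus B_{1/2})$. Then, with $C$ universal,
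\[
 \Bigl|\int_{\partial B_1}x_1w^2\dd\omega\Bigr|\le C\limsup_{j\to\infty}\lambda_j^{-2}.
\]
\end{lemma}

\begin{proof}
Fix $0\le\psi\in C_c^\infty(1/2,1)$ with $\psi\not\equiv0$, and write $\rho=|X|$. Apply \eqref{eq:stat} to $u_{r_j}$ with $\phi=\Psi(\rho)e_1$, where $\Psi'=\rho\psi$ and $\Psi=0$ for $\rho\ge1$. This gives
\[
 \Bigl|\int\psi\bigl(x_1|\nabla w_j|^2-2(X\cdot\nabla w_j)\partial_1w_j\bigr)\dd\omega\Bigr|\le C\lambda_j^{-2}.
\]
By \eqref{eq:energy}, the first term equals $\frac12\int w_j^2\,x_1\bigl(\psi''+(k+3)\psi'/\rho\bigr)\dd\omega$. In the second, $X\cdot\nabla w_j$ converges strongly to $\alpha w$. So we can pass to the limit without strong convergence of the full gradients, and the limit is
\begin{multline*}
 \int w^2x_1\Bigl[\frac{\psi''}2+\Bigl(\frac{k+3}2+\alpha\Bigr)\frac{\psi'}\rho\Bigr]\dd\omega\\
 =-\frac{2\alpha+k+1}2\int_0^1\psi\,\rho^{2\alpha+k}\dd\rho\int_{\partial B_1}x_1w^2\dd\omega.\qedhere
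\end{multline*}
\end{proof}

We next exclude degree zero.

\begin{proposition}\label{prop:zero}
Under \eqref{eq:touch}, $N(r)$ does not tend to $0$ as $r\to0$.
\end{proposition}

\begin{proof}
Suppose that $N(r)\to0$. In this proof, constants may depend on $u$ but not on any of the radii. Let $\mu$ and $g$ be as in \eqref{eq:riesz}; note that $\cP\mu(0)=g(0)<\infty$. Put
\[
 \beta=\frac s{10},\qquad\varepsilon(r)=r^\beta+\sup_{0<t\le r}N(t)^{1/2}.
\]
We claim that, for all small $r$,
\begin{equation}\label{eq:square}
 \varepsilon(r^3)\le C\varepsilon(r)^2.
\end{equation}
Assume this for the moment. Take $r_0$ small and $r_j=r_0^{3^j}$. Then $\varepsilon(r_j)\le2^{-2^j}$, so
\[
 \int_0^{r_0}N(t)\frac{\dd t}t\le2\log\frac1{r_0}\sum_j3^j\varepsilon(r_j)^2<\infty.
\]
Since $tm'=Nm$, this gives $m(0+)>0$. That is impossible, because $u$ is continuous and $u(0)=0$.

To prove \eqref{eq:square}, fix a small $r$ and put $\eta=\varepsilon(r)\ge r^\beta$. From $tm'=Nm$ and $N\to0$ we have
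\begin{equation}\label{eq:slow}
 t^\beta\le m(t)\le m(t')\le(t'/t)^{\eta^2}m(t)\qquad\text{for }0<t\le t'\le r.
\end{equation}

\smallskip\noindent\emph{Step 1: bounds for $\mu$ at a scale $R\le r^2$.}
For $x\in B_{2R}'$ and $t\le12R$, integrate \eqref{eq:morrey}, centered at $x$, from $t$ to $12R$. This gives
\[
 t^{-k}\int_{B_t(x)}|\nabla u|^2\dd\omega\le CR^{-k}D(14R)+CR^{2s}\le C\eta^2m(R)^2,
\]
where we used $t^{-k}D(t)=N(t)m(t)^2$ and \eqref{eq:slow}. Testing $Lu=c_*\mu$ with a cutoff shows that $\mu(B_t(x))^2\le Ct^k\int_{B_{2t}(x)}|\nabla u|^2\dd\omega$. Therefore
\begin{equation}\label{eq:mu1}
 \mu(B_t(x))\le C\eta\,m(R)\,t^k\qquad\text{for }x\in B_{2R}',\ t\le6R.
\end{equation}
In the same way, $\mu(B_t)\le C\eta\,m(t)t^k$ for $t\le r/2$. Summing over dyadic annuli, and using $\cP\mu(0)<\infty$ outside $B_{r/2}$, we find
\begin{equation}\label{eq:tail}
 R\int_{|x'|\ge4R}|x'|^{-k-1}\dd\mu\le C\eta\,m(R)+CR/r\le C\eta\,m(R).
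\end{equation}
Let $\mu_R$ be the restriction of $\mu$ to $B_{4R}$, and put
\[
 g_R=u+\cP\mu_R=g-\cP(\mu-\mu_R),\qquad G=g_R(0).
\]
Then $Lg_R=0$ in $B_{4R}$, so $G$ is the mean of $g_R$ over $B_R$. The mean of $u$ is comparable to $m(R)$, by \eqref{eq:slow}, the Poincar\'e inequality, and the smallness of $N(R)$. The mean of $\cP\mu_R$ is at most $C\eta\,m(R)$. Together with \eqref{eq:tail}, which bounds $R|\nabla g_R|$ in $B_{2R}$, this yields
\begin{equation}\label{eq:G}
 cm(R)\le G\le Cm(R),\qquad|\cP\mu_R-G|\le C\eta G\quad\text{on }Z\cap B_{2R}'.
\end{equation}

\smallskip\noindent\emph{Step 2: the test field.}
Fix $R_1\le r^2$ and set $\delta_0=\eta^2R_1$. For $\delta_0\le R\le R_1$ and $\delta_0\le\delta\le2\delta_0$, define
\[
 \kappa=\frac{\delta_0}{R^2},\qquad q(x)=\delta+x_1-\kappa|x|^2,\qquad\xi(x)=q_+(x)\,(e_1+2\kappa x).
\]
We have $\kappa\ge\eta^2/R$. For small $r$ it follows that $\kappa\ge2$, that $\eta\kappa G\ge1$, and that $\xi$ is supported in $B'_{R_0/2}$. Let $E=Z\cap\{q>0\}$. By \eqref{eq:touch}, on $E$ we have
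\[
 |x|<2R,\qquad x_1>-\delta,\qquad q\le\delta,\qquad|\xi|\le C\delta_0,\qquad|\diver\xi|\le C.
\]
Set
\[
 M=\mu(E),\qquad I=\int_Eq\dd\mu,\qquad Q=\kappa\int_E|x|^2\dd\mu.
\]
Then $I\le2\delta_0M$ and $Q\le4\delta_0M$. The right side of \eqref{eq:pair} is at most $CR^n+C\delta_0M$. We now bound the double integral in \eqref{eq:pair} from below, writing
\[
 d=x-x',\qquad b=\kappa(|x|^2-|x'|^2),\qquad \mathcal E=\eta\kappa G\delta_0M\ge\delta_0M.
\]

\emph{Distant pairs.} If $x\in E$ and $x'\in Z\setminus B'_{4R}$, then $\xi(x')=0$, $|d|$ is comparable to $|x'|$, and $d_1\ge-\delta-|x'|^2$. Hence
\[
 \xi(x)\cdot d\ge-C\delta_0\bigl(\kappa R|x'|+|x'|^2\bigr).
\]
By \eqref{eq:tail} and $\cP\mu(0)<\infty$, these pairs contribute at least $-C\mathcal E$.

\emph{Pairs in $B'_{4R}$.} Here we use the identities $q(x)-q(x')=d_1-b$ and
\begin{equation}\label{eq:algebra}
 (\xi(x)-\xi(x'))\cdot d=\kappa\bigl(q_+(x)+q_+(x')\bigr)|d|^2+\bigl(q_+(x)-q_+(x')\bigr)(d_1+b).
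\end{equation}
By \eqref{eq:G}, the first term on the right contributes
\[
 2\kappa\int_Eq\,\cP\mu_R\dd\mu\ge2\kappa GI-C\mathcal E.
\]

If $x,x'\in E$, the second term in \eqref{eq:algebra} is $d_1^2-b^2$, and
\[
 b^2=4\kappa^2(x\cdot d)(x'\cdot d)+\kappa^2|d|^4.
\]
By \eqref{eq:mu1}, $\int_E|d|^{2-k}\dd\mu(x')\le C\eta GR^2$. Lemma~\ref{lem:fourier}, applied to the restriction of $\mu$ to $E$, and \eqref{eq:G} then show that these pairs contribute at least
\[
 cR^{-k}M^2-\frac4k\kappa GQ-C\mathcal E.
\]

If $x\in E$ and $x'\in Z\setminus E$, the second term is $q(x)(d_1+b)$, and $d_1-b\ge q(x)>0$. It can be negative only if $|d_1|<|b|$. In that case $q(x)\le2|b|\le12\kappa R|d|$, and the term is at least $-12\kappa R\,q(x)|d|$. By \eqref{eq:mu1},
\[
 \kappa R\,q(x)\int_{q(x)/(12\kappa R)\le|d|<6R}|d|^{-k-1}\dd\mu(x')\le C(\kappa R)^2\eta G=C\eta\kappa G\delta_0.
\]
So these pairs also contribute at least $-C\mathcal E$.

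Adding all contributions and dividing by $2\kappa G/k$, we obtain
\begin{equation}\label{eq:key}
 2Q+C_1\eta\delta_0M\ge kI+\frac{cR^{-k}M^2-CR^n}{\kappa G},
\end{equation}
with constants independent of $\delta\in[\delta_0,2\delta_0]$.

\smallskip\noindent\emph{Step 3: a Riccati inequality.}
Choose $\delta=\delta_0(R/\delta_0)^{C_1\eta}$. Since $R/\delta_0\le\eta^{-2}$, this lies in $[\delta_0,2\delta_0]$ when $\eta$ is small. For each $x$, the value $q(x)$ is now smooth and strictly increasing in $R$. Hence $I$ is absolutely continuous in $R$, with $RI'=C_1\eta\delta M+2Q$. Put $Y=I/(\delta_0R^k)$, so that $R^{-k}M\ge Y/2$. Then \eqref{eq:key} becomes
\[
 RY'\ge\frac{R^2}{\delta_0^2\,G}\bigl(cY^2-CR^{2s}\bigr),\qquad\delta_0\le R\le R_1.
\]
By \eqref{eq:slow} and \eqref{eq:G}, $G$ is comparable to $m_1=m(R_1)$ on this interval.

Suppose that $Y(\delta_0)\ge\eta^4m_1$. For small $r$, the quantity $\eta^8m_1^2\ge r^{8\beta}R_1^{2\beta}$ is much larger than $R_1^{2s}$, because $R_1\le r^2$. So $Y$ is increasing, and $RY'\ge cR^2Y^2/(\delta_0^2m_1)$. Integration gives
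\[
 \frac1{Y(\delta_0)}\ge\frac c{m_1}\,\frac{R_1^2-\delta_0^2}{\delta_0^2}\ge\frac c{\eta^4m_1}.
\]
In all cases, therefore, $Y(\delta_0)\le C\eta^4m_1$. For $R=\delta_0$ we have $q\ge\delta_0/2$ on $B'_{\delta_0/4}$. Since $R_1\le r^2$ was arbitrary, we conclude that
\begin{equation}\label{eq:mu2}
 \mu(B_t)\le C\eta^4m(t)\,t^k\qquad\text{for }t\le r^{2+2\beta}/4.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Let $t\le r^3$, and write $u=g_t-\cP\mu_t$. Repeating the proof of \eqref{eq:tail} with \eqref{eq:mu2}, we get
\[
 t|\nabla g_t|\le C\eta^4m(t)+Ct\,r^{-2-2\beta}\le C\eta^4m(t)\quad\text{in }B_t.
\]
Here we used $t\,r^{-2-2\beta}\le t^\beta r^{1-5\beta}$ and $1-5\beta\ge4\beta$. By \eqref{eq:G} with $R=2t$, and by \eqref{eq:mu2},
\[
 \int_{\R^{n+1}}|\nabla\cP\mu_t|^2\dd\omega=c_*\int\cP\mu_t\dd\mu_t\le c_*\int\cP\mu_{2t}\dd\mu_t\le C\eta^4m(t)^2t^k.
\]
Thus $N(t)=t^{-k}D(t)/m(t)^2\le C\eta^4$. As $r^{3\beta}\le\eta^2$, this proves \eqref{eq:square}.
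\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:touch}]
By \eqref{eq:weiss}, the limit $W(0+)\in[-\infty,\infty)$ exists. For $r_j\to0$, put $\lambda_j^2=h(r_j)$ and $w_j=\lambda_j^{-1}u_{r_j}$. By \eqref{eq:touch}, a weak $H^1(B_2)$ limit of $w_j$ that is homogeneous of degree $\alpha$ extends to an element of $\mathcal K_\alpha$.

Suppose first that $W(0+)=-\infty$. Since $W\ge-|B_1'|-sh$, we have $h\to\infty$. By \eqref{eq:h}, $h'<0$ and $N<s$ for small $r$. Then \eqref{eq:freq} gives
\[
 \Bigl(N-\frac V{r^nh}+\frac{|B_1'|}h\Bigr)'\ge\frac2{rH}\int_{\partial B_r}(r\partial_\rho u-Nu)^2\dd\omega.
\]
The quantity in parentheses is nonnegative. Hence $N$ has a limit $\alpha\in[0,s]$, and the right side is integrable near $0$. By Proposition~\ref{prop:zero}, $\alpha>0$. The $w_j$ are bounded in $H^1(B_2)$, and $X\cdot\nabla w_j-\alpha w_j\to0$ in $L^2$ on annuli. A subsequence thus converges weakly to some $w\in\mathcal K_\alpha$. Since $\lambda_j\to\infty$, Lemma~\ref{lem:bary} contradicts Lemma~\ref{lem:reflect}.

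So $W(0+)$ is finite, and $rh'$ is bounded by \eqref{eq:h}. Let $\ell=\limsup_{r\to0}h(r)$. We may assume that $\ell\in(0,\infty]$, and we choose $r_j$ with $h(r_j)\to\ell$. Since $r^{-n}D=W+r^{-n}V+sh$, the $w_j$ are again bounded in $H^1(B_2)$. By \eqref{eq:weiss}, $X\cdot\nabla w_j-sw_j\to0$ in $L^2$ on annuli. Lemmas~\ref{lem:reflect} and~\ref{lem:bary}, with $\alpha=s$, now give $c\le C/\ell$ with universal constants.
\end{proof}

\section{Proof of the optimal regularity estimate}

We need the following standard form of Hopf's lemma.

\begin{lemma}\label{lem:hopf}
Let $v\ge0$ be continuous in $B_2$ and even in $y$, with $Lv\le0$ in $B_2\setminus\{y=0,\ |x|\ge1\}$. Then, with a universal $c>0$,
\[
 v(x,0)\ge c\,(1-|x|)^s\inf_{B_{1/2}}v\qquad\text{for }|x|<1.
\]
\end{lemma}

\begin{proof}
Adding a variable, we may assume $n\ge2$. Normalize $\inf_{B_{1/2}}v=1$. The comparison principle and the boundary Harnack inequality in the upper half ball give $v\ge c|y|^{2s}$ on $\partial B_{3/2}$. Let $\Gamma$ be the Caffarelli--Silvestre extension of the Green function of $(-\Delta)^s$ in $B_1'$ with pole at $0$. It is bounded on $\partial B_{1/2}$, is at most $C|y|^{2s}$ on $\partial B_{3/2}$, and vanishes on $\{y=0,\ |x|\ge1\}$. Hence $v\ge c\Gamma$ in $B_{3/2}\setminus B_{1/2}$. The explicit formula for the Green function (see \cite{B16}) gives $\Gamma(x,0)\ge c(1-|x|)^s$.
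\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth} for $s\le1/2$]
Adding a variable on which $u$ and $\chi$ do not depend preserves \eqref{eq:stat}. So we may assume $n\ge2$.

To prove \eqref{eq:growth}, rescale so that $\dist(x,Z)=1$, and let $z\in Z$ be nearest to $x$. Harnack's inequality and Lemma~\ref{lem:hopf} give
\[
 \sup_{B_r(z)}u\ge c\,u(x,0)\,r^s\qquad\text{for small }r.
\]
Since $u$ is a subsolution, the left side is at most $Cm(2r)$, with $m$ centered at $z$. Thus $h(2r)\ge c\,u(x,0)^2$, and Proposition~\ref{prop:touch} yields $u(x,0)\le C$.

For \eqref{eq:holder}, put $K=1+\|u\|_{L^2(B_1)}$. Then $u\le CK$ in $B_{7/8}$. Let $z\in Z\cap B_{3/4}$. By \eqref{eq:growth}, $u(x,0)\le C|x-z|^s$ in $B'_{1/16}(z)$. The Caffarelli--Silvestre extension of $|x-z|^s$ is homogeneous of degree $s$ about $z$ and comparable to $|X-z|^s$. Comparison in the upper half ball gives
\[
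 u(X)\le CK|X-z|^s\qquad\text{in }B_{1/16}(z).
\]
Now let $X\in B_{5/8}\setminus Z$ and $\rho=\min\{\dist(X,Z),1/100\}$. Then $u\le CK\rho^s$ within distance $\rho$ of $X$. We apply the interior gradient estimate, in a ball centered on $\R^n$ if $|y|\le\rho/8$ and in a ball away from $\R^n$ otherwise. It gives $|\nabla u(X)|\le CK\rho^{s-1}$. These two bounds imply \eqref{eq:holder}.
\end{proof}

The next lemma shows that the exponent and the range of $s$ are both sharp. It completes the proof of Theorem~\ref{thm:growth}.

\begin{lemma}\label{lem:examples}
Let $\Sigma=\{x_1=y=0\}$, and define $c_0$ by $c_0^{-2}=\int_{\{t^2+y^2=1\}}|y|^a|\nabla U|^2\dd\mathcal H^1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For $A\ge0$ and every admissible $\phi$,
\begin{equation}\label{eq:edge}
 \cT(AU(x_1,y),\phi)=(A/c_0)^2\int_\Sigma\phi_1\dd\mathcal H^{n-1}.
\end{equation}
In particular, $c_0U(x_1,y)$ is a variational solution.
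\item If $s>1/2$, then $u=(x_1^2+y^2)^{s-1/2}$ is a variational solution in $\R^{n+1}$ that is not locally $C^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the function is continuous, lies in $H^1_\loc$, and solves $Lu=0$ off its zero set. We integrate by parts outside the cylinder of radius $\varepsilon$ around $\Sigma$. There is no contribution from $\{y=0\}$, since $\phi_{n+1}=O(|y|)$ and $|y|^a\partial_yu\,\nabla_xu\to0$ there. With $\nu$ the outer normal of the cylinder, we obtain
\[
 \cT(u,\phi)=-\lim_{\varepsilon\to0}\int_{\{x_1^2+y^2=\varepsilon^2\}}\bigl(|\nabla u|^2\nu-2\,\partial_\nu u\,\nabla u\bigr)\cdot\phi\dd\omega.
\]
In (i), $\partial_\nu U=\partial_1U=sU/\varepsilon$ and $|\nabla U|^2=2s^2U^2/(\varepsilon^2(1+\nu_1))$. Hence $|\nabla U|^2\nu_1-2\partial_\nu U\partial_1U=-|\nabla U|^2$, and \eqref{eq:edge} follows by scaling.

In (ii), the integrand is $-|\nabla u|^2\nu\cdot\phi$. By symmetry we may subtract from $\phi$ its value on $\Sigma$, so the integral is $O(\varepsilon^{2s-1})$. Thus $\cT(u,\phi)=0$, which is \eqref{eq:stat} because $Z=\Sigma$ is Lebesgue null. Finally, $u$ is homogeneous of degree $2s-1<s$.
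\end{proof}

\section{The free boundary of a variational solution}

From now on $0<s\le1/2$. We first prove compactness. The convergence of the phases is a version of Allard's strong constancy lemma \cite{A86}. It rests on inverting \eqref{eq:stat} by a singular integral and a potential of lower order; in the plane these are the Beurling and Cauchy transforms used in \cite{DHN26,DYZ26}.

\begin{lemma}\label{lem:compact}
Let $(u_j,\chi_j)$ be stationary pairs with $u_j$ bounded in $L^2_\loc(\Omega)$. Along a subsequence, $u_j\to u$ locally uniformly and strongly in $H^1_\loc$, and $\chi_j\to\chi$ in $L^1_\loc(\Omega')$. The limit is a stationary pair.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:growth} and \eqref{eq:energy} give locally uniform and weak $H^1_\loc$ convergence of a subsequence. The limit solves $Lu=0$ off its zero phase, so it also satisfies \eqref{eq:energy}. The energies therefore converge, and the convergence is strong. With $\chi$ a weak-$*$ limit of $\chi_j$, identity \eqref{eq:stat} passes to the limit.

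Take $\phi=(\psi(y)\xi(x),0)$ in \eqref{eq:stat}, with $\psi(0)=1$, and integrate in $y$. Locally in $\R^n$ we get $\nabla\chi_j=\diver S_j+f_j$, where $S_j$ and $f_j$ converge in $L^1$. For a cutoff $\zeta$, the function $p_j=\zeta(\chi_j-\chi)$ therefore satisfies
\[
 \nabla p_j=\diver A_j+b_j+(\chi_j-\chi)\nabla\zeta,
\]
where $A_j,b_j\to0$ in $L^1$ and have fixed compact support. After mollifying at a sufficiently small scale depending on $j$, we recover $p_j$ by convolving this identity with $x/(n|B_1'||x|^n)$. The first term tends to $0$ in measure, by the weak $(1,1)$ bound for Calder\'on--Zygmund operators. The second tends to $0$ in $L^1_\loc$. The third tends to $0$ pointwise, by weak-$*$ convergence. Since $p_j$ is uniformly bounded, $p_j\to0$ in $L^1$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $(u,\chi)$ be a stationary pair and $z\in Z$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
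\item The mean of $\chi$ over $B_r'(z)$ has a limit $\Theta(z)$ as $r\to0$. If $(u_j,\chi_j)\to(u,\chi)$ as in Lemma~\ref{lem:compact}, and $z_j\to z$ with $u_j(z_j,0)=0$, then $\limsup_j\Theta_j(z_j)\le\Theta(z)$.
\item Let $(u_0,\chi_0)$ be a blow-up at $z$, with density function $\Theta_0$. Then $u_0$ is homogeneous of degree $s$, and $\chi_0$ has mean $\Theta(z)$ on every $B_r'$. If $u_0(x,0)=0$, then $\Theta_0(x)\le\Theta(z)$. In case of equality, $u_0$ is invariant under translations along $\R x$.
\item If $\chi$ takes only the values $0,1$ and $u_0$ depends only on $(x_1,y)$, then either $u_0=0$ and $\Theta(z)\in\{0,1\}$, or $u_0=c_0U(\pm x_1,y)$ and $\chi_0=\chi_{\{\pm x_1>0\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:growth}, $h$ is bounded. So $W(0+)$ is finite, and blow-ups exist by Lemma~\ref{lem:compact}. The Weiss function of a blow-up is identically $W(0+)$, so $u_0$ is homogeneous by \eqref{eq:weiss}. Then $rD=sH$ for $u_0$, and $\chi_0$ has mean $1+W(0+)/|B_1'|$ on every $B_r'$. This number is the same for all blow-ups, so it is $\Theta(z)$. Upper semicontinuity follows from the monotonicity of $W$ and its convergence at each fixed radius.

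The Weiss function of $(u_0,\chi_0)$ centered at $x$ tends to $W(0+)$ as $r\to\infty$. This gives $\Theta_0(x)\le\Theta(z)$. In case of equality that function is constant, so $u_0$ is homogeneous about both $0$ and $x$. This proves the invariance in (ii).

In (iii), $u_0$ cannot be positive on both half spaces $\{\pm x_1>0\}$ of $\R^n$. Indeed, $\Sigma$ has zero capacity, so $u_0$ would be an entire solution and hence constant. If $u_0$ vanishes on both, then $u_0=0$, because the first Dirichlet eigenfunction of the upper hemisphere, $y^{2s}$, has degree greater than $s$. Otherwise, simplicity of the first eigenvalue of the slit sphere gives $u_0=AU(\pm x_1,y)$. By \eqref{eq:stat} and \eqref{eq:edge}, $\chi_0$ is constant on each side of $\Sigma$ and jumps by $(A/c_0)^2$. It takes only the values $0,1$ by Lemma~\ref{lem:compact}, so $A\in\{0,c_0\}$.
\end{proof}

We will use the following flatness theorem. A viscosity solution is a continuous, even, nonnegative solution of $Lu=0$ off $Z$ that cannot be touched at a free boundary point from below by a strict subsolution, or from above by a strict supersolution, having a $C^2$ free boundary.

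\begin{theorem}[{\cite[Theorem~1.1]{DSS14}}; see \cite{DR12} for $s=1/2$]\label{thm:flat}
There are universal $\bar\varepsilon,\gamma>0$ with the following property. If $u$ is a viscosity solution of \eqref{eq:problem} in $B_1$ and
\[
 B_1'\cap\{x_1\le-\bar\varepsilon\}\subset Z\subset\{x_1\le\bar\varepsilon\},
\]
then $F$ is a $C^{1,\gamma}$ graph in $B'_{1/2}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fb}]
The density exists by Lemma~\ref{lem:density}(i).

\smallskip\noindent\emph{Interior tangent balls.}
Let $z\in F$ lie on the boundary of a ball in $\Omega^+$, with inner normal $e_1$. By Lemma~\ref{lem:hopf}, every blow-up $u_0$ at $z$ has its zero phase $Z_0$ contained in $P$. Then $u_0$ is a first Dirichlet eigenfunction of the connected set $\partial B_1\setminus Z_0$. The function $U(x_1,y)$ is admissible there and has the same Rayleigh quotient. So $u_0$ is a positive multiple of $U(x_1,y)$. By Lemma~\ref{lem:density}(iii), $u_r\to c_0U(x_1,y)$ and $\Theta(z)=1/2$.

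Such points are dense in $F$, as one sees by taking the point of $Z$ nearest to a given point of $\Omega^+$. By upper semicontinuity,
\begin{equation}\label{eq:half}
 \Theta\ge1/2\quad\text{on the free boundary of every variational solution.}
\end{equation}

\smallskip\noindent\emph{Points of density $1/2$.}
Let $\Theta(z)=1/2$, and let $(u_0,\chi_0)$ be a blow-up at $z$. We have $\Theta_0\le1/2$ on $Z_0$. By Lebesgue's theorem, $\chi_0=0$ almost everywhere on $Z_0$, so $u_0$ is a variational solution. By \eqref{eq:half} and Lemma~\ref{lem:density}(ii), $u_0$ is invariant along the linear span of its free boundary. Both phases of $u_0$ have positive measure, so this span has dimension at least $n-1$. Hence $u_0=c_0U(x\cdot\nu,y)$ for some unit vector $\nu$.

If $z\in F$ lies on the boundary of a ball in $Z$, then $\Theta(z)\le1/2$. The preceding argument applies, and $\nu$ must be the outer normal of that ball. Thus the expansion in \eqref{eq:problem} holds at every free boundary point with a tangent ball on either side. A strict comparison function touching $u$ at a free boundary point provides such a ball. Its own expansion, together with Lemma~\ref{lem:hopf} applied to the difference of the two functions, then contradicts that of $u$. So $u$ is a viscosity solution.

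Return to any $z$ with $\Theta(z)=1/2$, and suppose that $u_{r_j}\to c_0U(x_1,y)$. For large $j$, $u_{r_j}$ is positive on $B_1'\cap\{x_1\ge\bar\varepsilon\}$. It also vanishes on $B_1'\cap\{x_1\le-\bar\varepsilon\}$. Otherwise, since $\chi_{r_j}\to0$ in $L^1_\loc(\{x_1<0\})$, free boundary points of $u_{r_j}$ would accumulate at some $x$ with $x_1<0$. Lemma~\ref{lem:density}(i) and \eqref{eq:half} would give $\Theta_0(x)\ge1/2$, whereas $\Theta_0(x)=0$.

By Theorem~\ref{thm:flat}, $F$ is a $C^{1,\gamma}$ graph near $z$, with $\Omega^+$ on one side. So $\Theta=1/2$ at all nearby points of $F$, and the blow-up at each of them is determined by the normal. This proves (i).

\smallskip\noindent\emph{Intermediate densities.}
If $1/2<\Theta(z)<1$, then by Lemma~\ref{lem:density}(iii) no blow-up at $z$ is invariant along a subspace of dimension $n-1$. For $n=1$ there are thus no such points. For $n\ge2$, compactness and Lemma~\ref{lem:density}(i),(ii) give the following: for each $\delta>0$ there is $\varepsilon>0$ such that, for all $r<\varepsilon$, the set
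\[
 \{x\in F\cap B_r'(z):\Theta(x)\ge\Theta(z)-\varepsilon\}
\]
lies within distance $\delta r$ of an $(n-2)$-plane through $z$. Almgren's covering argument (see \cite{Wh97}) now gives (ii).

\smallskip\noindent\emph{Points of density $1$.}
These form a relatively closed set by upper semicontinuity. They are points of $Z$ at which $Z$ has density zero, so they form a null set. A blow-up at such a point has $\chi_0\equiv1$. Then $(\lambda u_0,1)$ is a stationary pair in $\R^{n+1}$ for every $\lambda>0$, and \eqref{eq:growth} gives $\lambda u_0(x,0)\le C|x|^s$. Hence $u_0$ vanishes on $\R^n$, and so $u_0=0$, as in the proof of Lemma~\ref{lem:density}(iii). This proves (iii).
\end{proof}

\end{document}
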